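\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Realizing the Gaps and Chern Numbers of the Harper Model in a Ring Lattice of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bichromatic ring lattice of fixed, finite depth can reproduce every open gap of the Harper-Hofstadter model, with its Chern number, however many sites the ring has. The result holds for the full continuum Hamiltonian, at the critical point and on both sides of it. For $N$ sites and period ratio $p/N$, we bound the number of gaps that can fail by an explicit sum over small denominators. A single depth suffices for all Fibonacci rings, and for any $p$ only a small fraction of the gaps can fail. We also establish two departures from the discrete model. For even $N$ and ratios of Fibonacci type, the central Dirac points open into a gap with Chern number $(N/2)\sgn\cos(\pi p/N)$. For $p=1$ at the critical coupling, a finite fraction of the gaps of a large ring fail at every depth, so an arithmetic condition is necessary.
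\end{abstract}

\maketitle

\section{Introduction}

The Harper model \cite{Harper} owes its place in physics to its fractal spectrum \cite{Hofstadter} and to the integers carried by the gaps of that spectrum. These Chern numbers give the quantized Hall conductance \cite{TKNN} and the charge moved by a Thouless pump \cite{Thouless}, which has been measured with ultracold atoms \cite{Lohse}.

For $\alpha=p/N$ in lowest terms, the model lives on a ring of $N$ sites,
\begin{multline}
-\Delta(e^{i\vartheta}\psi_{n+1}+e^{-i\vartheta}\psi_{n-1})\\
+V\cos(2\pi\alpha n+\theta)\psi_n=E\psi_n, \label{harper}
\end{multline}
and it is critical at $V=2\Delta$. The Chern number $t$ of the $r$th gap obeys
\begin{equation}
r=pt+Ns,\qquad t,s\in\mathbb Z, \label{tknn}
\end{equation}
which fixes it only modulo $N$ \cite{TKNN,DAZ}. For Eq.~(\ref{harper}), van Mouche \cite{Mouche} and Choi, Elliott and Yui \cite{CEY} proved that all gaps are open except the central one at even $N$. It follows that $t$ is the solution of smallest modulus, which we call $t_r$. Their proofs use the exact algebraic form of the model. Avron, Kenneth and Yehoshua \cite{AKY} described the ambiguity as open for longer-range hopping, and found that the rule $t=t_r$ fails on the triangular lattice.

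Das and Christ \cite{DC} proposed realizing Eq.~(\ref{harper}) with two sinusoidal lattices on a ring, and found numerically that the spectra nearly coincide for $N=100$. Such a comparison cannot settle the fate of the finest gaps. At a fixed depth the continuum corrections do not shrink with $N$, and they are known to produce mobility edges \cite{LLD}, while the gaps can be exponentially small in $N$. Perturbation theory therefore protects all the gaps only at a depth that grows with the ring. Studies of pumping in superlattices have used weak-lattice expansions \cite{WM}, or have assumed that the gaps stay open \cite{MN}. Recent theorems on the stability of Cantor spectrum and of open gaps \cite{GJY,Ge} concern discrete models at irrational $\alpha$. They do not reach the gaps of a finite ring with $|t|$ comparable to $N$.

This paper has three aims: (1) to prove that the continuum ring has the gaps and Chern numbers of the Harper model at a depth independent of $N$, (2) to determine what becomes of the central gap, and (3) to show that the arithmetic condition we need on $p/N$ cannot be dropped.

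\section{Continuum Model and Gap Labels}

We set $\hbar$, the atomic mass and the lattice constant to one. The Hamiltonian of Ref.~\cite{DC} is $H=H_0+U$, with
\begin{equation}
\begin{split}
H_0&=-\tfrac12\partial_x^2+V_L\sin^2\pi x,\\
U&=V_H\cos(2\pi\alpha x+\theta),
\end{split}
\end{equation}
where $0<p<N$ and $V_L,V_H>0$. Apart from a shift common to all levels, rotating the ring imposes the twist $\psi(x+N)=e^{iN\vartheta}\psi(x)$. We number the levels upward as $E_r(\theta,\vartheta)$, and for $1\le r<N$ we put
\[
e_-(\theta)=\max_\vartheta E_r,\qquad e_+(\theta)=\min_\vartheta E_{r+1}.
\]
We call gap $r$ \emph{open} if $\max e_-<\min e_+$. One interval of energies is then free of levels for all $\theta$ and $\vartheta$.

Let $M(\theta)$ be the transfer matrix of $(\psi,\psi'/2)$ from $0$ to $N$ at energy $E$. Put $D=\tr M$ and $\sigma=(-1)^r$. We use the following facts of Floquet theory \cite{MW}. The product $\sigma D$ equals $2$ at $e_\pm$ and exceeds $2$ between them. If $e_-=e_+$, then $M=\sigma$ at that energy. A real Floquet solution with energy in $[e_-,e_+]$ has $r$ nodes per period.

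Define the angle $\gamma$ of a real solution by $(\psi,\psi'/2)\propto(\sin\gamma,\cos\gamma)$. In an open gap, the angle of a Floquet solution at $x=0$ changes by $\pi t$ when $\theta$ advances by $2\pi$. This net number of passing nodes is the Chern number \cite{Hatsugai,GO}, with the sign convention of Eq.~(\ref{tknn}).

\section{Parametric Conditions}

Our criterion involves a single cell of the primary lattice. Let $[E_-,E_+]$ be the lowest band of $H_0$, with width $W$. The lowest $N$ levels of $H$ lie in $I=[E_--V_H,E_++V_H]$.

Let $K$ be $H_0$ on $(0,1)$ with Dirichlet conditions, and suppose that $I$ lies below its spectrum. For $E\in I$ put $G=(K-E)^{-1}$ and $T=\tr G$, so that $\|G\|\le T$. Let $f$ solve $H_0f=Ef$ with $f(0)=1$ and $f(1)=0$, and put $h(x)=f(|x|)$ on $[-1,1]$. Define
\begin{align*}
\bar J&=-\tfrac12f'(1),& \bar B&=-f'(0),\\
F_0&=\int h^2dx,& F&=\int h^2\cos(2\pi\alpha x)\,dx .
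\end{align*}
The energy scale and the small parameter are
\begin{equation}
w=V_H+2\max_I\frac{|\bar B|+2\bar J}{F_0},\quad \rho=\sqrt{128\,wT_*},
\end{equation}
where $T_*=\max_IT$. Neither depends on $p$ or $N$. The arithmetic enters through
\begin{equation}
\Xi=\sum_{k\ge1}\rho^k\min\Big\{N,\frac1{|\sin\pi k\alpha|}\Big\}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that $I$ lies below the spectrum of $K$, that $F\ge F_0/2$ on $I$, and that $\rho<1$. Then every gap with}
\begin{equation}
N-2|t_r|\ge\max\{1,\Xi\} \label{main}
\end{equation}
\emph{is open and has Chern number $t_r$.}
\medskip

The proof occupies Secs.~\ref{zeros} and \ref{gaps}. At most $1+\Xi$ gaps violate Eq.~(\ref{main}), and $\Xi\le N\rho/(1-\rho)$ for every $p$. If $\Xi\le1$, the theorem covers every gap that is open in the Harper model.

Call a ring \emph{$A$-regular} if $k\alpha$ is at least $1/(Ak)$ from the nearest integer for $1\le k<N$. This holds when the continued fraction entries of $\alpha$ are at most $A-2$, so ratios of adjacent Fibonacci numbers are $3$-regular. For such a ring the minimum in $\Xi$ is at most $Ak/2$, and
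\begin{equation}
\Xi\le\frac{A\rho}{2(1-\rho)^2}. \label{regular}
\end{equation}
Thus $\rho\le0.3$ gives $\Xi\le1$ for all Fibonacci rings at once.

We now show that the hypotheses hold for large $V_L$, uniformly in $\alpha$ and in $0<V_H\le1$, with
\begin{equation}
\rho^2=O\big[(W+V_H)V_L^{-1/2}\ln V_L\big]. \label{rho}
\end{equation}
This range of $V_H$ includes the critical value $V_H\simeq W/2$. Below, $C$ and $c$ denote positive constants.

Put $\Omega=\pi\sqrt{2V_L}$. By the asymptotics of the Mathieu equation \cite{DLMF}, $E_\pm\sim\Omega/2$, the lowest eigenvalue of $K$ is asymptotic to $3\Omega/2$, and $W=O(e^{-c\sqrt{V_L}})$. Hence $(K+\Omega)/3\le K-E\le K+\Omega$ on $I$. The diagonal kernel of $G$ is
\[
G(x,x)=\sup_u\frac{|u(x)|^2}{\langle u,(K-E)u\rangle}.
\]
The function $m(x)=(V_L\sin^2\pi x+\Omega)^{1/2}$ obeys $|m'|\le m^2$, so it varies by a bounded factor within a distance $1/2m(x)$ of $x$. The Sobolev inequality on that interval gives $G(x,x)\le C/m(x)$. A tent function on it gives $G(x,x)\ge c/m(x)$, provided $x$ is at least $\Omega^{-1/2}$ from the ends. Integrating, we find
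\begin{equation}
\begin{gathered}
c\,V_L^{-1/2}\ln V_L\le T\le C\,V_L^{-1/2}\ln V_L,\\
\|G\|+\int_0^1G(x,x)\sin\pi x\,dx\le CV_L^{-1/2}.
\end{gathered}\label{green}
\end{equation}

Differentiation in $E$ gives $\partial_E\bar B=-F_0$, $\partial_E\bar J=\bar JT$ and $0\le\partial_EF_0\le2\|G\|F_0$. So $F_0$ and $\bar J$ are constant on $I$ up to a factor $1+o(1)$. Since $\bar B=\pm2\bar J$ at $E=E_\mp$, we get $\bar J/F_0\sim W/4$ and $w\le C(W+V_H)$. This proves Eq.~(\ref{rho}).

It remains to bound $F$. We have $G(x,x)=f(x)f(1-x)/\bar J$, and $0\le f(x)\le f(1-x)$ for $x\ge\frac12$. The part of $F_0$ from $|x|>\frac12$ is therefore at most $\bar JT$. For $|x|\le\frac12$ we use $1-\cos2\pi\alpha x\le2\sin^2\pi x$, together with $V_L\int h^2\sin^2\pi x\le\bar B+EF_0$. The result is
\[
F_0-F\le\frac{2(\bar B+EF_0)}{V_L}+2\bar JT=O(V_L^{-1/2})F_0,
\]
as required.

\section{Complex Phase and Counting of Zeros}\label{zeros}

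We will bound the number of zeros, in $\theta$, of the amplitude to pass between two sites by both routes around the ring. The use of a complex phase comes from work on Lyapunov exponents \cite{SS,Avila}, and its relation to zeros of determinants was developed in Ref.~\cite{HS}.

Fix $E\in I$ and write $\theta_n=\theta+2\pi\alpha n$. In each cell a solution is determined by its end values. Matching derivatives gives an exact recursion for $\psi_n=\psi(n)$, as it does for Kronig-Penney lattices \cite{BFLT}:
\begin{equation}
B_n\psi_n=J_{n-1}\psi_{n-1}+J_n\psi_{n+1}. \label{rec}
\end{equation}
Here $J_n=J(\theta_n)$ and $B_n=B(\theta_n)$, with
\begin{align}
J&=\bar J/\det(1+GU), \label{J}\\
B&=\bar B+V_HF\cos\theta-\int_{-1}^1 Uh\,\frac1{K+U-E}\,Uh\,dx. \label{B}
\end{align}
Equation~(\ref{J}) is the Gelfand-Yaglom formula \cite{GY}. In Eq.~(\ref{B}) the Dirichlet resolvent acts on the two cells separately. That formula follows by evaluating the quadratic form of $H-E$ on the perturbed function $h-(K+U-E)^{-1}Uh$.

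Let $\theta$ be complex, put $\zeta=\frac12V_He^{-i\theta}$, and consider the annulus
\begin{equation}
8w\le|\zeta|\le1/(16T_*). \label{ann}
\end{equation}
There $\|U\|\le|\zeta|+V_H^2/4|\zeta|\le1.004|\zeta|$, so that $\|U\|T/(1-\|U\|T)<0.068$. This quantity bounds $|\ln\det(1+GU)|$. It also shows that the last term of Eq.~(\ref{B}) is at most $0.14F|\zeta|$. Consequently
\begin{equation}
\Big|\ln\frac J{\bar J}\Big|\le0.07,\quad
\Big|\frac B{F\zeta}-1\Big|\le0.27,\quad
\frac{\bar J}{F|\zeta|}\le\frac1{16}. \label{bounds}
\end{equation}

Let $S(x,y)=-S(y,x)$ be the solution in $x$ with $(\psi,\psi'/2)=(0,1)$ at $x=y$. It is entire and $2\pi$-periodic in $\theta$, and real for real $\theta$. For integers $n>l$, Eq.~(\ref{rec}) gives
\begin{equation}
S(n,l)=\frac1{J_l}\prod_{i=l+1}^{n-1}\frac{B_iq_i}{J_i}, \label{prod}
\end{equation}
where $q_{l+1}=1$, $q_i=1-\kappa(\theta_i)/q_{i-1}$, and $\kappa(\theta_i)=J_{i-1}^2/(B_{i-1}B_i)$.

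By Eq.~(\ref{bounds}), $|\kappa|<0.01$. The map $q\mapsto1-\kappa/q$ then preserves the disk $|q-1|\le0.011$ and contracts it by a factor below $0.011$. So there is an analytic solution of $q(\theta)=1-\kappa(\theta)/q(\theta_{-1})$ in this disk, and $\sum_i|\ln[q_i/q(\theta_i)]|<0.02$. Define $\varphi$ by
\[
\frac{Bq}J=\frac{F\zeta}{\bar J}\,e^{\varphi}.
\]
It is analytic in the annulus, with $|\varphi|\le\frac12$. With $\zeta_i=\zeta(\theta_i)$, Eq.~(\ref{prod}) becomes
\begin{equation}
S(n,l)=\frac{e^{\epsilon}}{\bar J}\prod_{i=l+1}^{n-1}\frac{F\zeta_i}{\bar J}\,e^{\varphi(\theta_i)},\qquad|\epsilon|<0.1, \label{S}
\end{equation}
where $\epsilon$ is also analytic in the annulus.

We evaluate this on the middle circle $|\zeta|=\zeta_*=8w/\rho$, which is a line $\operatorname{Im}\theta=y_*>0$. On it $R=F\zeta_*/\bar J\ge16/\rho$. By Cauchy's estimate, the $k$th Fourier coefficient of $\varphi$ on this line is at most $\rho^{|k|}/2$. The sum of $e^{2\pi ik\alpha n}$ over at most $N$ consecutive sites is bounded by $\min\{N,1/|\sin\pi k\alpha|\}$. Hence the nonconstant part of $\varphi$ contributes at most $\Xi$ to the exponent in Eq.~(\ref{S}), whenever $n-l\le N$.

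The amplitude we need is the solution
\begin{equation}
\chi(x)=S(x,0)+\sigma S(N,x).
\end{equation}
Its data $(\chi,\chi'/2)$ at $x=N$ form the second column of $M-\sigma$.

\medskip\noindent\textbf{Lemma.} \emph{Count zeros with multiplicity in the strip $|\operatorname{Im}\theta|<y_*$, modulo $2\pi$.}

\emph{(i) $D-2\sigma$ has exactly $2N$ zeros.}

\emph{(ii) If $d$ is an integer with $N/2<d<N$ and $2d-N\ge\Xi$, then $\chi(d)$ has exactly $2d-2$ zeros.}
\medskip

For (ii), put $j=2d-N\ge1$. On the upper edge of the strip, Eq.~(\ref{S}) gives
\begin{equation}
\ln\Big|\frac{S(d,0)}{S(N,d)}\Big|\ge j\big(\ln R-\tfrac12\big)-2\Xi-0.2>0, \label{dom}
\end{equation}
because $\ln R-\frac12>2.2$. Thus $\chi(d)$ winds there like $\zeta^{d-1}$. The lower edge contributes equally by complex conjugation, and the argument principle gives $2d-2$ zeros.

For (i), Eq.~(\ref{rec}) gives $D=J_0[S(N+1,0)-S(N,1)]$. On the upper edge the first term exceeds the second in modulus by a factor of at least $R^2e^{-1.2}>70$. Its own modulus is at least $(Re^{-1/2})^Ne^{-0.2}>70$. So $D-2\sigma$ winds like $\zeta^N$, which proves the lemma.

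\section{Open Gaps and Chern Numbers}\label{gaps}

We now prove Theorem 1. First we find how a gap can fail to be open. Reflection and translation show that $D$ is even and $2\pi/N$-periodic in $\theta$, so it is an analytic function of $\xi=\cos N\theta$. By part (i) of the lemma, for each $E\in I$ the function $D-2\sigma$ has at most one zero in $-1\le\xi\le1$, and that zero is simple. This fact replaces the Chambers relation \cite{Chambers,JM} of the discrete model.

In particular, $e_-(\xi_1)=e_+(\xi_2)$ forces $\xi_1=\xi_2$. At such a point $M=\sigma$, so $2-\sigma D=\det(M-\sigma)$ vanishes to second order in $\theta$. The zero in $\xi$ is simple, so this is possible only at $\xi=\pm1$. The ranges of $e_-$ and $e_+$ over $-1<\xi<1$ are therefore disjoint intervals, and $\max e_-\le\min e_+$. There are two cases.

If the gap is open, we take $E$ inside it and put $X=M-\sigma$.

Otherwise we take $E=\max e_-=\min e_+$. Then $M=\sigma$ at the $N$ points $\theta_0+2\pi k/N$ for some $\theta_0$. The determinant of $M-\sigma$ has zeros of order exactly two at these points and is negative elsewhere. In this closed case we put
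\begin{equation}
X=\frac{M-\sigma}{\sin[N(\theta-\theta_0)/2]}. \label{X}
\end{equation}

In both cases $X$ is real and analytic, with $\det X<0$ for every real $\theta$. It has two distinct real eigenlines, which belong to Floquet solutions. List their continuous angles in increasing order as $\gamma_i(\theta)$, $i\in\frac12\mathbb Z$. Here $\gamma_{i+1}=\gamma_i+\pi$, and integer $i$ belongs to the positive eigenvalue.

Advancing $\theta$ by $2\pi$ preserves the pair of lines, so
\[
\gamma_i(\theta+2\pi)=\gamma_{i+\tau}(\theta)
\]
for some $\tau$. Propagation across one cell conjugates $M(\theta)$ into $M(\theta_1)$ and preserves the order of angles. It therefore carries $\gamma_i(\theta)$ to $\gamma_{i+s}(\theta_1)$ for some $s$. After $N$ cells the angle has advanced by $\pi r$, so
\begin{equation}
r=p\tau+Ns.
\end{equation}
In the open case $\tau=t$ and $s$ are integers, and this is Eq.~(\ref{tknn}). In the closed case the denominator of Eq.~(\ref{X}) is multiplied by $(-1)^N$ and $(-1)^p$ under the two shifts. Hence $\tau+N/2$ and $s-p/2$ are integers, and they solve Eq.~(\ref{tknn}).

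Next we relate $\tau$ to zeros of $\chi$. In an orthonormal frame whose first axis is at angle $\gamma_0$, the matrix $X$ is triangular with diagonal signs $(+,-)$. Linear interpolation deforms it, through invertible matrices, into the reflection in that axis. The second column of this reflection has angle $2\gamma_0$. So the second column of $X$ turns through $4\pi\tau$ as $\theta$ covers the period $4\pi$.

This column gives the data at $x=N$ of a nonzero solution. That solution is $\chi$ in the open case, and $\chi$ divided by the sine in the closed case. Its data vanish at no $x$, so they turn through the same angle at every $x$. Its value at $x=d$ must then vanish at least $2|\tau|$ times per interval $2\pi$. If $\chi(d)$ has $Z$ real zeros modulo $2\pi$, counted with multiplicity, we conclude that
\begin{equation}
2|t|\le Z\ \ \text{(open)},\qquad N+2|\tau|\le Z\ \ \text{(closed)}. \label{count}
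\end{equation}

Finally take $d=N-|t_r|$. Equation~(\ref{main}) lets us apply part (ii) of the lemma, so $Z\le2(N-|t_r|-1)$. Every solution of Eq.~(\ref{tknn}) other than $t_r$ has modulus at least $N-|t_r|$. In the closed case, Eq.~(\ref{count}) would place the solution $\tau+N/2$ strictly between $|t_r|$ and $N-|t_r|$, which is impossible. So the gap is open. Then $|t|<N-|t_r|$, and therefore $t=t_r$. This proves Theorem 1.

\section{The Central Gap}

For even $N$ the two central bands of the Harper model touch at Dirac points. Diagonal hopping opens a gap there \cite{HK}, and such a gap was also found in a truncated tight-binding model of the superlattice \cite{MN}. We determine the outcome for the full Hamiltonian.

\medskip\noindent\textbf{Theorem 2.} \emph{For each $A$ there is a depth $V_0(A)$ with the following property. If $V_L\ge V_0(A)$ and $0<V_H\le1$, then all $N-1$ gaps of every $A$-regular ring with $N\ge3$ are open. Those with $r\ne N/2$ have Chern number $t_r$. For even $N$ the central gap has}
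\begin{equation}
t=\frac N2\sgn\cos\pi\alpha .
\end{equation}

By Theorem 1 and Eqs.~(\ref{regular}) and (\ref{rho}), only the central gap remains. Put $r=d=N/2$, so that $\sigma=(-1)^d$ and $p$ is odd. Choose $E$ as in Sec.~\ref{gaps}. Constants may now depend on $A$, and $\Xi=O(\rho)$. Regularity at $k=1,2$ bounds $\sin\pi\alpha$ and $|\cos\pi\alpha|$ away from zero.

We will compute the mean $\langle Q\rangle$, over the middle circle, of
\[
Q=\chi(d)/\chi(d+1).
\]
On that circle $w/\zeta_*$ and $\zeta_*T_*$ are $O(\rho)$. Equations~(\ref{J}) and (\ref{B}) then give
\begin{equation}
\begin{split}
\ln(J/\bar J)&=-\tr(GU)+O(\rho^2),\\
\ln\frac B{F\zeta}&=\frac{\bar B}{F\zeta}+O(\rho^2+\zeta_*\|G\|).
\end{split}\label{exp}
\end{equation}
Also $\kappa=O(\rho^2)$, so $\ln q$ and $\sum_i\ln[q_i/q(\theta_i)]$ are $O(\rho^2)$.

Write Eq.~(\ref{S}) as $S(d,0)=\text{const}\cdot\zeta^{d-1}e^{\Lambda(\zeta)}$. The nonconstant part of $\Lambda$ is $O(\rho)$ on the circle. A shift by $d$ sites sends $\zeta$ to $-\zeta$, so the two routes cancel at leading order:
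\[
\chi(d)=S(d,0)\big[\Lambda(\zeta)-\Lambda(-\zeta)+O(\rho^2)\big].
\]
By Eq.~(\ref{dom}) with $j=2$, and by Eq.~(\ref{prod}),
\[
\chi(d+1)=-\frac{F\zeta}{\bar J}\,S(d,0)\,[1+O(\rho)].
\]
Let $\lambda$ be the coefficient of $\zeta$ in the Laurent series of $\Lambda$. Since $\rho^2/\zeta_*=16\rho T_*$, we obtain
\[
\langle Q\rangle=-\frac{2\bar J}F\big[\lambda+O(\rho T_*)\big].
\]

To find $\lambda$, we take the coefficient of $\zeta$ in the logarithm of each factor of Eq.~(\ref{prod}). The sums over sites multiply these coefficients by at most $1/\sin\pi\alpha$. By Eq.~(\ref{exp}), the factors $B$ and $q$ contribute $O(\rho T_*+\|G\|)$. In $\tr(GU)$ the coefficient of $\zeta$ is $e^{-i\pi\alpha}T_\alpha$, where
\begin{align*}
T_\alpha&=\int_0^1G(x,x)\cos[2\pi\alpha(x-\tfrac12)]\,dx\\
&=T\cos\pi\alpha+O(V_L^{-1/2}).
\end{align*}
The last step uses Eq.~(\ref{green}) and the fact that the two cosines differ by at most $\pi\sin\pi x$. The $d$ factors $1/J_n$ bring in the sum
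\[
\sum_{n=0}^{d-1}e^{-2\pi i\alpha(n+1/2)}=\frac{-i}{\sin\pi\alpha}.
\]
By Eq.~(\ref{green}) all the errors are $o(T)$ as $V_L\to\infty$. Hence, uniformly in the ring,
\begin{equation}
\langle Q\rangle=\frac{2i\bar JT}F\big[\cot\pi\alpha+o(1)\big]. \label{Q}
\end{equation}

By the lemma, $\chi(d+1)$ has exactly $N$ zeros in the strip. If the gap were closed, they would be the points $\theta_0+2\pi k/N$, where $\chi(d)$ also vanishes. Then $Q$ would be analytic in the strip and real on the axis, so $\langle Q\rangle$ would be real. This contradicts Eq.~(\ref{Q}), and the gap is open.

Equation~(\ref{count}) at the site $d+1$ now gives $|t|\le N/2$, so $t=\pm N/2$. It also shows that all $N$ zeros of $\chi(d+1)$ are real and simple. The pair $(\chi(d),\chi(d+1))$ is obtained from the data at $x=d$ by a triangular matrix with positive diagonal. Thus $Q=\tan\beta$, where $\beta$ changes by $2\pi t=\pm N\pi$ over a period.

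Since $Q$ has only $N$ poles, $\beta$ crosses each of them in the direction of $\sgn t$. Every residue therefore has the sign of $-t$. Integrating around the strip gives $\operatorname{Im}\langle Q\rangle=-\frac12\sum\operatorname{Res}Q$. Comparison with Eq.~(\ref{Q}) proves Theorem 2.

\section{Distortions at Long Periods}

For $\alpha=1/N$ the sum $\Xi$ grows in proportion to $N$. This reflects a real failure of the discrete model. There the Harper label is $t_r=r-N$ for all $r>N/2$.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix any $V_L>0$, and let $V_H=W/2$ and $\alpha=1/N$. There is $\nu>\frac12$ such that, for all large $N$, every open gap with $r\le\nu N$ has Chern number $r$. Hence no gap with $N/2<r\le\nu N$ is open with its Harper label.}
\medskip

The reason is that more than half of the states are trapped in the single well of $U$ and travel with it. To prove this, let $k(E)\in[0,\pi]$ be the Bloch wavenumber in the lowest band of $H_0$, with $k=0$ below the band.

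The discriminant $D_0=2\cos k$ is entire of order $\frac12$. The zeros $E_i'$ of $D_0'$ are real and at least $E_+$ \cite{MW}. Below $E_+$ we thus have $D_0'<0$ and $D_0''/D_0'=\sum_i(E-E_i')^{-1}<0$. So $D_0$ is strictly convex on the band and lies below its chord. With $E_s=E_-+V_H=E_+-V_H$, this says
\[
k(E_s-V_H\cos u)>|u|,\qquad0<|u|<\pi .
\]
The function
\[
n(E)=\frac1{2\pi^2}\int_{-\pi}^{\pi}k(E-V_H\cos u)\,du
\]
therefore has $n(E_s)>\frac12$. Fix $E'<E_s$ and $\nu$ with $\frac12<\nu<n(E')$.

Let $x_0=-N\theta/2\pi$ be the maximum of $U$, and let $\mu_r$ be the Dirichlet levels on $(x_0,x_0+N)$. Divide this interval into blocks of a large fixed length, on which $U$ is nearly constant. Dirichlet bracketing then gives $E_{r+1}\le\mu_{r+1}<E'$ for $r\le\nu N$ and large $N$.

Since $H_0\ge E_-$, a normalized eigenfunction of either problem obeys Agmon's inequality \cite{Agmon},
\[
\int\big(E_-+U-E-\tfrac12g'^2\big)e^{2g}|\psi|^2dx\le0,
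\]
for any real Lipschitz weight $g$ on the ring. For $E\le E'$, take $g$ to grow linearly into the region where $E-U<E_-$. This has two consequences. First, $\psi$ and $\psi'$ are exponentially small in $N$ near $x_0$. Cutting off the ring eigenfunctions there and applying the min-max principle gives
\begin{equation}
\mu_r\le e_-+e^{-cN},\qquad\mu_{r+1}\le e_++e^{-cN}, \label{mu}
\end{equation}
with $c$ depending only on $V_L$ and $E'$. Second, for any $\delta>0$, the weight of $\psi$ outside the interval $\mathcal A=\{E-U\ge E_--\delta\}$ tends to zero as $N\to\infty$.

Suppose that gap $r$ is open with $t\ne r$. Follow a Floquet solution at the midpoint of $[e_-(\theta),e_+(\theta)]$. Its winding is still $t$, by continuity within the gap. As $\theta$ advances by $2\pi$, the point $x_0$ moves back by one period, so the angle at $x_0$ changes by $\pi(t-r)$. The solution therefore vanishes at $x_0$ for some $\theta$. It has $r$ nodes per period, so the midpoint is then $\mu_r$. Equation~(\ref{mu}) yields
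\begin{equation}
\mu_{r+1}-\mu_r\le2e^{-cN}. \label{close}
\end{equation}

We show that this is impossible. Take $E=\mu_r$. On $\mathcal A$ the local energy $E-U$ lies in $[E_--\delta,E_+]$. For small $\delta$, the one-cell transfer matrices of $H_0$ at these energies have spectral radius below $e^{c/4}$. By compactness, their $\ell$th powers have norm below $e^{c\ell/3}$ for some fixed $\ell$. As $U$ varies by $O(\ell/N)$ over $\ell$ cells, all transfer matrices within $\mathcal A$ are $O(e^{cN/2})$.

Let $\psi_1,\psi_2$ be the real normalized Dirichlet eigenfunctions at $\mu_r,\mu_{r+1}$. They are bounded uniformly in $N$, and by Eq.~(\ref{close}) their Wronskian is $O(e^{-cN})$ everywhere. Choose $x_1\in\mathcal A$ with $\psi_1(x_1)^2\ge1/2N$, and put $b=\psi_2(x_1)/\psi_1(x_1)$. Then $\psi_2-b\psi_1$ has data $O(\sqrt Ne^{-cN})$ at $x_1$, and it solves the equation at energy $\mu_r$ with a source $O(e^{-cN})$. So it is $O(Ne^{-cN/2})$ throughout $\mathcal A$. But $\psi_1$ and $\psi_2$ are orthogonal, and both have almost all their weight in $\mathcal A$. This contradiction proves Theorem 3.

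\section{Conclusions and Outlook}

We have shown that the gaps of the Harper model and their Chern numbers survive in the continuum ring, even when they are far narrower than the corrections to the tight-binding picture. They are protected by a count of zeros, which does not involve their widths. For Fibonacci rings, and for any family of $A$-regular rings, one depth works for all sizes. For arbitrary $p/N$, at most $1+N\rho/(1-\rho)$ gaps can fail, and near the critical point $\rho$ is exponentially small in $\sqrt{V_L}$.

Two departures persist in deep lattices. Regular rings with even $N$ acquire a central gap, whose Chern number reverses under $\alpha\to1-\alpha$. Large rings with $\alpha=1/N$ have a finite fraction of gaps that disagree with the discrete model. For an experiment, the choice of $p$ therefore matters along with the depth.

The constants in Theorem 1 have not been optimized, and we do not claim that its criterion is met at the particular depth used in Ref.~\cite{DC}. We have also given no lower bounds on the gap widths, which set the time needed for adiabatic pumping. Obtaining them, and finding the exact fraction of failing gaps between the bounds of Theorems 1 and 3, are natural next steps.

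\end{document}
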